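# Counting cuts: a short proof that spiked tetrahedra have no net

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bern, Demaine, Eppstein, Kuo, Mantler and Snoeyink proved that their spiked tetrahedra, with 24 convex faces or 36 triangles, have no edge unfolding. We prove this theorem, for both types and all of their parameters, by one count. An unfolding has 19 cuts, so one of the four hats contains at most eight ends of cuts, but every hat needs nine. Counting cuts also gives a smaller triangulated example, with 12 vertices and 20 triangles.

## 1. The theorem and previous work

An *edge unfolding*, or *net*, of a polyhedron is obtained by cutting some edges and laying the faces in the plane with disjoint interiors. Faces stay joined along the uncut edges, and these edges must connect all the faces.

A *hat* [1] is a polyhedral disk with three *corners* $c_i$, three *middle vertices* $m_i$ (indices mod 3) and a *tip* $t$. Its boundary is the equilateral triangle $c_1c_2c_3$. Its *spike* consists of three congruent isosceles triangles $t\,m_im_{i+1}$ with base angles $\alpha$. The other faces form the *brim*, which is of one of two types.

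* **Basic:** three congruent isosceles trapezoids $c_ic_{i+1}m_{i+1}m_i$, with angle $\beta$ at the corners. Here we put $\gamma=0$.
* **Triangulated:** three isosceles triangles $c_ic_{i+1}m_i$ with angle $\beta$ at the corners, and three isosceles triangles $m_im_{i+1}c_{i+1}$ with apex angle $\gamma<60^\circ$ at the corner.

Both $\alpha$ and $\beta+\gamma/2$ lie in $[30^\circ,90^\circ)$. A *spiked tetrahedron* is a regular tetrahedron with each face replaced by an outward-pointing copy of a hat. It has 24 faces and 42 edges in the basic case, and 36 faces and 54 edges in the triangulated case.

**Theorem 1** (Bern et al. [1, Theorem 10]). *A spiked tetrahedron of either type with $\alpha>2\beta+\gamma$ has no net. In particular, there are polyhedra homeomorphic to a sphere, one with 24 convex faces and one with 36 triangular faces, that have no net.*

In both types the brim angles at a middle vertex add up to $360^\circ-2\beta-\gamma$. So the hypothesis says:

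> **(H)** At each middle vertex, the brim angles together with either one of the two spike angles add up to more than $360^\circ$.

For a concrete example, draw a small concentric equilateral triangle in each face of a regular tetrahedron. Give it the orientation of the face for the basic type, and turn it by $60^\circ$ for the triangulated type. Erect on it a spike with $\alpha=70^\circ$. The brim is flat, and (H) reads $300^\circ+70^\circ>360^\circ$. The appendix checks that all the other parameters also give embedded polyhedra.

### Previous proofs

The proof in [1], also presented in the textbook [2, §22.4], has five steps.

1. The cuts form a forest, because a cycle would separate the surface.
2. If a hat stays in one piece, an analysis of the components and leaves of this forest shows that its cuts form a single path from a corner through all middle vertices to the tip.
3. Every such path causes an overlap.
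4. Hence each hat is crossed by a path of cuts joining two corners.
5. Four such paths on four corners contain a cycle, contradicting step 1.

The simplest treatment I know is that of Demaine, Demaine and Eppstein [3], written for acute and stacked variants of the hats. The 2025 update [4] of the textbook singles it out for its cleaner final argument. It follows the same five steps and uses the Jordan curve theorem.

Tarasov [5] and Grünbaum [6] found other convex-faced polyhedra with no net, Grünbaum's having only 13 faces. These are not triangulated and do not give Theorem 1. If nonconvex faces are allowed, six faces suffice [7]. The smallest triangulated examples I know in the literature have 36 faces [1, 3].

### What is new

* **A proof of Theorem 1 by one count** (Section 2). It needs no information about the paths, cycles or components formed by the cuts, and it uses neither the Jordan curve theorem nor Euler's formula. Steps 1, 2, 4 and 5 are replaced by the inequality $9>8$. The polyhedra and the two local overlap observations are from [1]. The change is to apply the observation behind step 3 at the outset, at *both* ends of an edge.
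* **A triangulated polyhedron with 20 faces and no net** (Section 3). It has no hats, and it is not needed for Theorem 1.

## 2. Proof of Theorem 1

Suppose that a closed polyhedron with $F$ faces and $E$ edges has a net. The uncut edges connect the faces, so we can choose $F-1$ of them that join the faces in a tree. Call these *hinges*, and call all the other $E-F+1$ edges *cuts*.

A *fan* at a vertex $v$ is a sequence of distinct faces, each hinged to the next along an edge at $v$. In the net these faces lie around a single point without overlapping, so

> **(F)** the angles at $v$ of a fan add up to at most $360^\circ$.

**Proof of Theorem 1.** A net would have $42-24+1=54-36+1=19$ cuts. So one of the four hats has at most four cuts among its non-boundary edges. These cuts have at most **eight** ends. We find **nine**.

* *One at the tip.* Otherwise the three spike triangles would be hinged in a cycle.

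* *Two at each of the three middle vertices.* Otherwise all the faces at that vertex would form a fan, contradicting (H) and (F).

* *Two at corners.* The hinges connect all faces, so some spike triangle $tuv$ is hinged to the brim along its base $uv$. Some edge from $u$ to a corner is a cut, since otherwise $tuv$ and all the brim faces at $u$ would form a fan, contradicting (H) and (F). Likewise, some edge from $v$ to a corner is a cut.

This gives $1+6+2=9$ ends, a contradiction. ∎

The proof uses no symmetry, so it applies to irregular hats satisfying (H). It also shows that a single hat has no net [1, Theorem 8]. Indeed, a hat has 6 faces and 9 non-boundary edges, or 9 faces and 12 non-boundary edges. In either case a tree of hinges leaves exactly four cuts.

## 3. Twenty triangles suffice

The count suggests a way to design examples: force cuts in disjoint sets of edges until there are too many.

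**Theorem 2.** *There is a star-shaped polyhedron, homeomorphic to a sphere, with 12 vertices and 20 triangular faces, that has no net.*

**Construction.** Indices are now mod 4. Start with the boundary of an abstract tetrahedron $A_0A_1A_2A_3$. Divide each face $A_iA_{i+1}A_{i+2}$ into three triangles at a new vertex $B_i$. Then subdivide each edge $A_iA_{i+1}$ by a new vertex $C_i$, joined to $B_i$ and $B_{i-1}$. The result is a triangulated sphere with 12 vertices, 30 edges and 20 faces. For each $i$ its faces are

$$A_iB_iA_{i+2},\quad C_iB_iA_i,\quad C_iA_iB_{i-1},\quad C_iB_{i-1}A_{i+1},\quad C_iA_{i+1}B_i .$$

Place the vertices in space as follows.

| $i$ | $A_i$ | $B_i$ | $C_i$ |
|---|---|---|---|
| 0 | $(40,0,3)$ | $(20,1,2)$ | $(12,0,0)$ |
| 1 | $(0,40,-3)$ | $(-1,20,-2)$ | $(0,12,0)$ |
| 2 | $(-40,0,3)$ | $(-20,-1,2)$ | $(-12,0,0)$ |
| 3 | $(0,-40,-3)$ | $(1,-20,-2)$ | $(0,-12,0)$ |

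The isometry $\sigma(x,y,z)=(-y,x,-z)$ adds 1 to every index. We need the four face angles at $C_0$ and three consecutive face angles at $B_0$.

| Angle | Cosine | The angle exceeds |
|---|---|---|
| $B_0C_0A_0$ | $230/\sqrt{69\cdot793}\approx0.9833$ | $10^\circ$ |
| $A_0C_0B_3$ | $-314/\sqrt{793\cdot525}\approx-0.4866$ | $119^\circ$ |
| $B_3C_0A_1$ | $-662/\sqrt{525\cdot1753}\approx-0.6901$ | $133^\circ$ |
| $A_1C_0B_0$ | $-62/\sqrt{1753\cdot69}\approx-0.1783$ | $100^\circ$ |
| $C_0B_0A_0$ | $-161/\sqrt{69\cdot402}\approx-0.9667$ | $165^\circ$ |
| $A_0B_0A_2$ | $-1198/\sqrt{402\cdot3602}\approx-0.9956$ | $174^\circ$ |
| $A_2B_0C_1$ | $1187/\sqrt{3602\cdot525}\approx0.8632$ | $30^\circ$ |

The first four add up to more than $362^\circ$, and the last three to more than $369^\circ$.

**There is no net.** By (F) and symmetry, a net would have two cuts at each $C_i$, and a cut in each pair $\{B_iA_i,\,B_iA_{i+2}\}$. No two of the $C_i$ are adjacent, so these $8+4=12$ cuts are distinct. But a net has only $30-20+1=11$ cuts.

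**The surface is embedded and star-shaped.** We show that radial projection from the origin maps it homeomorphically onto the unit sphere.

For $i=0$, the five faces as listed above are coherently oriented. The determinants of their ordered vertex triples are

$$240,\quad 36,\quad 720,\quad 1680,\quad 996 .$$

The map $\sigma$ reverses the orientation of space. It also reverses that of the abstract sphere, since it is an odd permutation of the $A_i$. Hence all 20 faces, coherently oriented, have positive determinant. So radial projection is injective on each face, and sends adjacent faces to opposite sides of their common edge. It is therefore a branched covering of the unit sphere, with branching possible only at vertices.

To find its degree, consider the $z$-axis. The four faces at $C_0$ lie in $x>0$ except for the point $A_1$, so they miss this axis. By symmetry, so do the faces at every $C_i$. The face $A_iB_iA_{i+2}$ meets the axis only at the midpoint of $A_iA_{i+2}$. Thus the north pole has exactly one preimage, the midpoint of $A_0A_2$, and this is not a vertex. The covering has degree one, so it is a homeomorphism. ∎

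I do not claim that 20 is the least possible number of triangles.

## Appendix. Spiked tetrahedra are embedded for all parameters

This routine check is left implicit in [1] and plays no part in the count.

Put the corner triangle in a horizontal plane. Put the middle triangle, scaled to side 1, horizontally on the same vertical axis at height $h\ge0$, turned by $60^\circ$ in the triangulated case. Put the tip higher on the axis, which is possible because $\alpha>2\beta+\gamma\ge60^\circ$.

Let $\varphi$ be the angle between the corner triangle and a brim face on one of its edges. Dividing the horizontal projection of that face's altitude by the altitude shows that the prescribed angles are obtained when

$$\cos\varphi=\frac{\cos\beta-2\sin(\gamma/2)}{\sqrt3\,\sin\beta}$$

in both types. The right side is at most 1, because

$$\cos\beta-\sqrt3\sin\beta=2\sin(30^\circ-\beta)\le2\sin(\gamma/2).$$

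Since $2\sin(\gamma/2)<1$, it is greater than $-\tan(\beta/2)/\sqrt3$, and hence greater than $-1/\sqrt3$. So a suitable $h$ exists.

If $h=0$, the brim is a flat annulus. If $h>0$, it is the lateral surface of the convex hull of the two triangles. In either case the hat is an embedded disk.

Finally, consider the infinite cone from the centre of the tetrahedron over a face. Beyond the face, its walls make the angle $\arccos(-\sqrt{2/3})>\varphi$ with the face. So the middle vertices and the tip are interior to this convex cone, and hence so is the whole hat apart from its boundary. The four cones have disjoint interiors, so the four hats form an embedded sphere.
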